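\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\La}{\Lambda}

\title{Online array completion with few increasing runs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An array with $n$ cells is filled from a stream of independent $\mathrm{Unif}[0,1]$ samples, each of which is either discarded or written permanently into an empty cell. Jain, King and Mizgerd showed that a sorted array costs $(\frac12+o(1))n\log n$ samples. We determine the trade-off between the number of samples and the number $m$ of increasing runs allowed in the array.

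The optimal expected completion time is $(1+o(1))\max\{n,\frac{n\log n}{2m}\}$. Past $m=\frac12\log n$ the number of discards falls in steps: it is $n(\log n)^{-\lfloor 2c\rfloor+o(1)}$ when $m\sim c\log n$ and $2c$ is not an integer. For larger $m$ it becomes a power of $n$, whose exponent we find. Finally, if nothing may be discarded, as in stochastic online sorting, then the optimal expected number of runs is
\[
\left(\frac14+o(1)\right)\frac{\log^2 n}{\log\log n}.
\]
The lower bounds hold for all randomized adaptive strategies, and the upper bounds come from one deterministic procedure.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks how well a random stream can be sorted when nothing may be moved. An array has $n$ cells, all empty at the start. Independent samples $X_1,X_2,\ldots\sim\mathrm{Unif}[0,1]$ arrive one at a time. Before seeing the next sample, the player must discard the current one or write it permanently into an empty cell.

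A \emph{descent} of a partially filled array is a pair of consecutive occupied entries, skipping empty cells, of which the left one is larger. The descents cut the entries into increasing \emph{runs}, so the number of runs is one more than the number of descents. Filling a cell raises this number by $0$ or $1$. In the \emph{$m$-run game} the player must fill the array without exceeding $m$ runs. Let
\[
v_{n,m}:=\inf_S\E\tau_S,
\]
where $S$ ranges over all randomized adaptive strategies for this game and $\tau_S$ is the number of samples that $S$ reads. Thus $v_{n,m}-n$ is the optimal expected number of discards.

The case $m=1$ is the online monotone array completion problem of Jain, King and Mizgerd \cite{JKM}, who proved that $v_{n,1}=(\frac12+o(1))n\log n$. So a perfectly sorted array forces the player to throw away almost all of the input. For general $m$ there is an elementary strategy: cut $[0,1]$ into about $n/m$ equal intervals and wait for $m$ samples from each. For fixed $m$ this takes $(1+o(1))n\log n/m$ steps \cite{NS}. For large $m$ the count in an interval fluctuates by about $\sqrt m$, so with polylogarithmically many runs this strategy still discards $n^{1-o(1)}$ samples. Our main result gives the optimal trade-off.

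\begin{theorem}\label{thm:main}
Let $m=m(n)$ be a positive integer.
\begin{enumerate}
\item[(i)] Uniformly in $m$,
\[
v_{n,m}=(1+o(1))\max\left\{n,\ \frac{n\log n}{2m}\right\}.
\]
\item[(ii)] If $m=(c+o(1))\log n$, where $c>0$ and $2c$ is not an integer, then
\[
v_{n,m}-n=n(\log n)^{-\lfloor 2c\rfloor+o(1)}.
\]
\item[(iii)] If $m/\log n\to\infty$, then $w_{n,m}:=\max\{1,v_{n,m}-n\}$ satisfies
\[
\log^2n-\log^2w_{n,m}=(1+o(1))\min\{4m\log\log n,\ \log^2n\}.
\]
\end{enumerate}
\end{theorem}

Part (ii) exhibits an infinite sequence of phase transitions. Raising $m$ from $0.51\log n$ to $0.99\log n$ changes the number of discards by a factor of only $(\log n)^{o(1)}$, while raising it further to $1.01\log n$ divides that number by $(\log n)^{1+o(1)}$. By part (iii), if $m\sim\alpha\log^2n/(4\log\log n)$ with $0<\alpha\le1$, then $w_{n,m}=n^{\sqrt{1-\alpha}+o(1)}$.

\begin{remark}
The lower bounds apply to the online order-preserving filling of any poset with $n$ elements and width at most $m$. Indeed, Dilworth's theorem splits the poset into at most $m$ chains, and listing these one after another gives an array with at most $m$ runs.
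\end{remark}

\subsection{The no-discard variant}
At the far end of the trade-off, each of $X_1,\dots,X_n$ must be placed. Let $r_n$ be the infimum, over randomized adaptive strategies, of the expected number of runs in the final array. This is stochastic online sorting, with the cost measured in runs.

\begin{theorem}\label{thm:nodiscard}
We have
\[
r_n=\left(\frac14+o(1)\right)\frac{\log^2n}{\log\log n}.
\]
Moreover, for fixed $\eta>0$, each of the following holds with probability $1-O(n^{-2})$: any given strategy produces at least $(\frac14-\eta)\log^2n/\log\log n$ runs, and an explicit deterministic strategy produces at most $(\frac14+\eta)\log^2n/\log\log n$ runs.
\end{theorem}

We leave open the critical cases $2c\in\mathbb Z$ of Theorem~\ref{thm:main}(ii), and whether the constant $\frac14$ can be attained by a player who sees only relative ranks.

\subsection{Related work}
The closest work is \cite{JKM}, which also studies a version with overwriting. If accepted samples must increase in their order of arrival, one obtains the sequential selection problem of Samuels and Steele \cite{SS}, whose completion-time form is treated in \cite{AMS}.

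Online sorting was introduced by Aamand, Abrahamsen, Beretta and Kleist \cite{AABK}. There, all items are placed and the cost is $\sum_i|a_{i+1}-a_i|$. For uniform samples, the bound $O((n\log n)^{1/4})$ of \cite{ABBKK} was improved to $O(\log^2n)$ by Kalavas, Platanos and Tolias \cite{KPT}, to $2^{O(\log^*n)}\log n$ by Hu \cite{Hu}, and to $O(\log n)$ by Hermansen \cite{Her}. The last bound matches a lower bound of Hu \cite{Hu}. See \cite{PT,FK} for random-order input.

This cost is at most twice the number of runs, so Hu's theorem implies $r_n=\Omega(\log n)$. We know of no better earlier bound. The upper bounds do not transfer, because an array of small cost can have linearly many descents. Geometrically, the number of runs is the length of the tour $0,a_1,\dots,a_n,0$ on a one-way circle of length one. Theorem~\ref{thm:nodiscard} shows that this asymmetric problem is harder than the symmetric one by a factor of order $\log n/\log\log n$. Runs are a classical measure of presortedness \cite{Man}. Online placement under another such measure, the number of inversions, is studied in \cite{ABP}.

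\subsection{Overview of the proof}
With $w\ll n$ discards, the number of runs needed is governed by
\begin{equation}\label{eq:Phi}
\Phi_\alpha(n,w):=\frac{\log(nw)}4\left\lceil\frac{\log(n/w)}{\alpha\log\log n}\right\rceil,
\end{equation}
with $\alpha$ close to $1$. Up to a factor $1+o(1)$, the quantity $\Phi_1(n,w)$ is the sum of $\frac12\log s$ over the scales $s=n,\ n/\log n,\ n/\log^2n,\dots$ that exceed $w$.

For the lower bound, each gap between occupied cells carries an arc of the circle, and the arc lengths add up to the number of runs. Suppose that $s$ samples remain. Some arcs of length almost $(\log s)/s$ will then never be hit, so a gap needs length about $(\log s)/(2s)$ per empty cell. We prove this with the potential function of \cite{JKM}. It accounts for $\frac12\log s$ runs at a single scale.

The new issue is that one arc can serve at several scales, if its gap is filled densely from the ends while the middle of the arc stays unused. We show that gaps with many more than $\log n$ cells have too few endpoints to absorb the stream cheaply. So most samples go to gaps with about $\log n$ cells or fewer. Such a gap can only be useful while $s$ drops by a factor of about $\log n$, and hence the costs of the scales listed above add up.

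The upper bound achieves this amount of reuse. Time is divided into stages, in each of which $s$ drops by a factor of almost $\log n$. In a stage, samples are appended to increasing piles of almost $\log n$ cells, much as in patience sorting \cite{AD}. Each pile normally uses only a small initial part of its arc and keeps the rest in reserve. A pile that falls behind schedule is finished in its reserve, using a fixed-interval version of the two-ended rule of \cite{JKM}. Samples that no pile takes go to a small buffer. The buffer is topped up so that it later removes equally many samples from every part of the circle, which stops errors from accumulating. Equalizing bins by adaptive allocation is an idea from stochastic online sorting \cite{KPT,Hu}.

\subsection{Organization}
Section~\ref{sec:lower} contains the lower bound and Section~\ref{sec:upper} the construction. Both theorems are deduced in Section~\ref{sec:match}.

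\subsection{Notation}
We use natural logarithms and write $x_+=\max\{x,0\}$. Values are identified with points of the circle $\mathbb R/\mathbb Z$. We ignore the null event that two samples coincide or that a sample equals $0$. Asymptotic notation may depend on the fixed parameter $\eps$, but is uniform in everything else. Sections~\ref{sec:lower} and~\ref{sec:upper} each have their own parameters.

\section{Lower bound}\label{sec:lower}

Add occupied cells $a_0=0$ and $a_{n+1}=1$ at the ends of the array. A \emph{gap} $B$ is a pair $i<i'$ of consecutive occupied positions. Its \emph{capacity} is $c(B)=i'-i-1$, which may be zero. Its arc $I(B)$ runs upward on the circle from $a_i$ to $a_{i'}$, and has \emph{length}
\[
L(B):=a_{i'}-a_i+\mathbf 1\{a_{i'}<a_i\}.
\]
Placing $x$ in a cell of $B$ replaces $B$ by two gaps, its \emph{children}. The placement is a \emph{break} if $x\notin I(B)$. For $\lambda>0$, following \cite{JKM}, set
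\[
q_\lambda(B):=\bigl(c(B)+1-L(B)/\lambda\bigr)_+\,\mathbf 1\{c(B)\ge1\}.
\]

\begin{lemma}\label{lem:basic}
The lengths of the current gaps sum to the number of runs. If $x$ is placed in $B$, with children $B_1,B_2$, then the following hold.
\begin{enumerate}
\item We have $c(B_1)+c(B_2)=c(B)-1$. The sum $L(B_1)+L(B_2)$ equals $L(B)+1$ for a break and $L(B)$ otherwise.
\item If the placement is not a break, then
\[
q_\lambda(B)-q_\lambda(B_1)-q_\lambda(B_2)\le\min\{2,q_\lambda(B)\}\,\mathbf 1\{\min(L(B_1),L(B_2))<\lambda\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The lengths telescope to $1$ plus the number of descents. Part (1) is immediate from the definitions. For (2), the quantity $y=c+1-L/\lambda$ satisfies $y(B)=y(B_1)+y(B_2)$, so $q_\lambda(B)\le y(B_1)_++y(B_2)_+$. The difference $y(B_k)_+-q_\lambda(B_k)$ is $0$ if $c(B_k)\ge1$, and is $(1-L(B_k)/\lambda)_+\le1$ otherwise. Finally, the decrease is at most $q_\lambda(B)$ because $q_\lambda\ge0$.
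\end{proof}

Fix $\eps\in(0,1/4)$ and an arbitrary strategy. Let $\mc F_t$ be generated by $X_1,\dots,X_t$ and the strategy's own randomness. Put $\La=\log n$, and take an integer $N$ with $n\le N\le n\La$. Set $s_j:=N\La^{-(1+\eps)j}$, and let $J\ge1$ be an integer such that
\begin{equation}\label{eq:J}
J=1\qquad\text{or}\qquad s_{J-1}\ge\max\{n^\eps,\ (N-n)/\eps\}.
\end{equation}
Note that $J\le\La$ for large $n$. Let $t_j:=\lfloor N-s_j\rfloor$. For $0\le j<J$, \emph{period $j$} consists of the times in $(t_j,t_{j+1}]$, and we define
\[
\lambda_j:=(1-\eps)\frac{\log s_j}{2s_j},\qquad n_0:=n,\qquad n_j:=N-t_j\quad(j\ge1).
\]
Let $R$ be the number of runs at time $N$, and let $\mc E$ be the event that the array is full at time $N$ and $R\le\La^2$. On $\mc E$, at most $n_j$ cells are empty at time $t_j$.

Set $K:=\lceil\La^{1+\eps/2}\rceil$. A gap is \emph{small} if its capacity is less than $K$, and \emph{large} otherwise. A \emph{seed} is a small child of a large gap, created by time $N$. We count a gap among its own descendants, so each small gap descends from exactly one seed. By Lemma~\ref{lem:basic},
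\begin{equation}\label{eq:seeds}
\sum_{B\text{ seed}}L(B)\le R.
\end{equation}
Let $k_j$ be the number of samples placed in period $j$, and let $k_j(B)$ be the number of these placed in descendants of the seed $B$. The next lemma says that a seed needs length $\lambda_j$ for each sample it takes in period $j$, up to a negligible total error.

\begin{lemma}\label{lem:reserve}
For each $j<J$, outside an event of probability at most $e^{-\La^2}$, the event $\mc E$ implies
\[
\sum_{B\text{ seed}}\bigl(k_j(B)-L(B)/\lambda_j\bigr)_+=o(n_j).
\]
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_j$ and $q=q_\lambda$. Let $Q_t$ be the sum of $q$ over the small gaps present at time $t$. Let $G_t$ be the sum of $q$ over the seeds created at time $t$, and let $Z_t$ indicate a break at time $t$. Put $D_t=(Q_{t-1}-Q_t)_+$ if $X_t$ is placed in a small gap without a break, and $D_t=0$ otherwise. Since $q\le K$ on small gaps,
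\[
Q_t\ge Q_{t-1}+G_t-D_t-KZ_t.
\]
For each gap, the values $x$ for which the indicator in Lemma~\ref{lem:basic}(2) equals one have measure at most $2\lambda$. Therefore
\[
0\le D_t\le2,\qquad \E[D_t\mid\mc F_{t-1}]\le2\lambda Q_{t-1}.
\]

For $t_j\le t\le N$, define $\theta_t:=\frac\eps4\exp(-2(1+\eps)\lambda(N-t))$ and
\[
M_t:=\exp\Bigl(\theta_{t_j}Q_{t_j}-\theta_tQ_t+\sum_{t_j<u\le t}\theta_u(G_u-KZ_u)\Bigr).
\]
Then $M_t/M_{t-1}\le\exp(\theta_tD_t-(\theta_t-\theta_{t-1})Q_{t-1})$. Since $\theta_tD_t\le\eps/2$,
\[
\E[e^{\theta_tD_t}\mid\mc F_{t-1}]\le1+e^{\eps/2}\theta_t\,\E[D_t\mid\mc F_{t-1}]\le\exp(2e^{\eps/2}\lambda\theta_tQ_{t-1}).
\]
As $\lambda=o(1)$ and $e^{\eps/2}<1+\eps$, we have $\theta_t-\theta_{t-1}\ge2e^{\eps/2}\lambda\theta_t$ for large $n$. So $M_t$ is a supermartingale starting from $1$, and $M_N\le e^{\La^2}$ with probability at least $1-e^{-\La^2}$.

On $\mc E$ we have $Q_N=0$, and there are at most $\La^2$ breaks. If also $M_N\le e^{\La^2}$, then
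\[
\Gamma:=Q_{t_j}+\sum_{t_j<u\le N}G_u\le\frac{(K+1)\La^2}{\theta_{t_j}}=O\bigl(K\La^2s_j^{1-\eps^2}\bigr).
\]

We now compare the sum in the lemma with $\Gamma$. Seeds with a break in some descendant contribute at most $K\La^2$ in total. Let $B$ be any other seed. If it is created after time $t_j$, its term is at most $q(B)$. Otherwise let $B'$ range over its descendants of positive capacity present at time $t_j$. Then $k_j(B)\le\sum c(B')$ and $L(B)\ge\sum L(B')$, so its term is at most $\sum q(B')$. The whole sum is therefore at most $\Gamma+K\La^2$. This is $o(n_j)$, because $n^\eps\le s_j\le\La n_j$.
\end{proof}

Next we show that placements in large gaps contribute little.

\begin{lemma}\label{lem:large}
Outside an event of probability at most $e^{-\La^2}$, the event $\mc E$ implies
\[
\sum_{j<J}\lambda_j\Bigl(k_j-\sum_{B\text{ seed}}k_j(B)\Bigr)=o(R)+o\Bigl(\sum_{j<J}\lambda_jn_j\Bigr).
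\]
\end{lemma}

\begin{proof}
The difference in parentheses counts the placements in large gaps during period $j$. Put $\delta_j:=\La^{1+\eps/4}/s_j$. We split these placements into three classes.

The first class consists of samples within circular distance $\delta_j$ of an endpoint of the arc of some current large gap. When at most $n_j$ cells are empty, there are at most $n_j/K$ large gaps, and the next sample has this property with conditional probability at most $4\delta_jn_j/K$. The number of such samples at such times in period $j$ is thus dominated by a binomial variable of mean at most $5n_j\La^{-\eps/4}$. Since $n_j\ge n^\eps$, the Chernoff bound shows that, with probability at least $1-e^{-\La^2}$, this number is at most $10n_j\La^{-\eps/4}$ for every $j<J$.

The second class consists of placements with two large children. Each lowers $\sum_B(c(B)-K)_+$ by $K+1$, where the sum is over the current gaps. This sum never increases and is at most $n_j$ at time $t_j$. So period $j$ has at most $n_j/K$ such placements.

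Each remaining placement creates a seed of length at least $\delta_j$. If period $j$ has $h_j$ of them, then $\sum_jh_j\delta_j\le R$ by \eqref{eq:seeds}. As $\lambda_j\le\La^{-\eps/4}\delta_j$, we get $\sum_j\lambda_jh_j\le\La^{-\eps/4}R$.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $n\le N\le n\log n$ and let $J$ satisfy \eqref{eq:J}. For every strategy, the probability that the array is full at time $N$ with at most
\[
(1-3\eps)\Bigl(\frac{n\log n}{2N}+\frac12\sum_{j=1}^{J-1}\log s_j\Bigr)
\]
runs is $O(n^{-2})$.
\end{proposition}

\begin{proof}
The displayed quantity is at most $\La^2$. So it suffices to show that $R$ exceeds it whenever $\mc E$ and the conclusions of the last two lemmas hold.

For $1\le j<J$ we have $K\lambda_{j-1}/\lambda_j=O(\La^{-\eps/2})$. Let $B$ be a seed, and let $l<J$ be the last period with $k_l(B)\ge1$, if there is one. Since $B$ has fewer than $K$ cells,
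\[
\sum_{j<J}\lambda_jk_j(B)\le\lambda_lk_l(B)+o(\lambda_l)\le(1+o(1))\Bigl(L(B)+\lambda_l\bigl(k_l(B)-L(B)/\lambda_l\bigr)_+\Bigr).
\]
Summing over seeds, and using \eqref{eq:seeds} and Lemmas~\ref{lem:reserve} and~\ref{lem:large}, gives
\begin{equation}\label{eq:sum}
\sum_{j<J}\lambda_jk_j\le(1+o(1))R+o\Bigl(\sum_{j<J}\lambda_jn_j\Bigr).
\end{equation}

At time $t_j$ at least $n-t_j$ cells are empty. This number equals $n_0$ for $j=0$, and equals $n_j-(N-n)\ge(1-\eps)n_j$ for $1\le j<J$, by \eqref{eq:J}. At time $t_{j+1}$ at most $\lceil s_{j+1}\rceil=o(n_j)$ cells are empty. Hence $k_j\ge(1-\eps-o(1))n_j$, and \eqref{eq:sum} yields $R\ge(1-\eps-o(1))\sum_j\lambda_jn_j$. The claim follows from the definition of $\lambda_j$.
\end{proof}

\section{Upper bound}\label{sec:upper}

We describe a procedure that reads exactly $N$ samples. It works in an array that is infinite to the right, and allocates cells from left to right as it goes. Section~\ref{sec:match} turns it into strategies for a finite array. All value intervals are half-open, and ties between cells, piles or blocks go to the leftmost.

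Fix an integer $b\ge100$ and put $\eps=1/b$. Let $N$ be large, and set $\La:=\log N$ and $\Delta:=\La^\eps$. Let $w$ satisfy $\La^{3/2}\le w<N$. Write $[x]_2$ for the largest number $2^k\le x$ with $k\in\mathbb Z$.

\medskip\noindent\emph{Epochs and stages.}
Let $s_i:=N(1-\eps)^i$, and let $i_*$ be the least $i$ with $s_i\le w$. For $0\le i\le i_*$, \emph{epoch $i$} consists of the times in $(N-s_i,N-s_{i+1}]$. Times in the last $\Delta^{-3}$ fraction of this interval are \emph{late}, and the others are \emph{early}.

Let $E$ be the least integer with $(1-\eps)^{-E}\ge\La^{1-25\eps}$, so that $E=\Theta(\log\La)$. Group the epochs $i<i_*$ into \emph{stages} of $E$ consecutive epochs, the last stage possibly being shorter. Let $W$ be the odd number in $\{(b+1)E,(b+1)E+1\}$, and put
\[
g:=[\La\Delta^{-5}]_2,\qquad H:=\lceil\La/\Delta\rceil,\qquad\beta_i:=[\La\Delta/s_i]_2.
\]
For the stage consisting of the epochs $i_0\le i<i_1$, define
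\[
\omega:=[\La\Delta^{10}/s_{i_1}]_2,\qquad M:=\tfrac12\log s_{i_0}+5\eps\La,\qquad D:=\lceil(1+3\eps)M/W\rceil.
\]
The \emph{columns} of the stage are the dyadic intervals of length $\omega$. For each of its epochs, set
\[
\mu_i:=\eps s_i\omega,\qquad y_i:=\mu_i-H\omega/\beta_i,\qquad q_i:=\lfloor(1-\Delta^{-4})y_i/D\rfloor.
\]
A column receives about $\mu_i$ samples in epoch $i$, of which about $y_i$ will be available to the piles. We have $M=\Theta(\La)$, $D=\Theta(\La/\log\La)$ and $s_{i_1}=\Omega(\La^{3/2})$. It follows from the definitions that
\begin{equation}\label{eq:sizes}
\mu_i=\Omega(\La\Delta^{10}),\qquad\mu_i=O(\Delta^{-5}g^2),\qquad\omega/g\le\beta_i\le\omega<1/W,
\end{equation}
and
\begin{equation}\label{eq:quota}
y_i=(1-O(\Delta^{-2}))\mu_i,\qquad Dq_i=y_i-(1+o(1))\Delta^{-4}\mu_i.
\end{equation}

\medskip\noindent\emph{Piles.}
At the start of a stage, allocate its \emph{main segment}. It consists of $D/\omega$ consecutive \emph{piles}, numbered from $0$, each with $K:=\sum_{i_0\le i<i_1}q_i$ cells. Pile $u$ is assigned the real interval
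\[
[uW\omega,(u+1)W\omega)\subseteq[0,DW).
\]
Modulo $1$, this interval is a sequence of $W$ distinct columns. In epoch $i_0+h$ the pile \emph{works} in the $(h+1)$-st of them. The last $W-E$ columns form its \emph{reserve}.

Piles whose intervals agree modulo $1$ form a \emph{team}. Since $W$ is odd and $1/\omega$ is a power of two, each team has $D$ members, and in each epoch exactly one team works in each column.

Cut a column into $g$ equal subcolumns, and cut the time interval of epoch $i$ into $g$ equal slots. This gives a $g\times g$ grid of \emph{boxes}. A \emph{diagonal} is the set of boxes with a given difference between subcolumn index and slot index. A sample is a \emph{repeat} if it is not the first in its box. Along each of the $2g-1$ diagonals, the samples that are not repeats increase with time.

Some of these samples will be \emph{offered} to the team working in the column. The team treats them as follows.
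\begin{itemize}
\item At the start of the epoch, every member that has not retired is \emph{idle}, and no diagonal has a pile attached.
\item If the diagonal of an offered sample has no pile, an idle member is attached to it and ceases to be idle. If no member is idle, the sample is \emph{refused}.
\item An offered sample that is not refused goes into the leftmost empty cell of the pile attached to its diagonal.
\item A pile that has received $q_i$ samples in this epoch is detached and takes no more until the next epoch.
\item At the end of the epoch, every member that has not yet retired and has received fewer than $q_i$ samples \emph{retires}.
\end{itemize}
A pile that never retires is full at the end of its stage.

\medskip\noindent\emph{Retired piles.}
For $i<i_*$, cut $[0,1)$ into $p_i:=\lfloor s_i/((b+1)M)\rfloor$ equal intervals, called \emph{$i$-zones}. Cut each zone into $b+1$ equal \emph{parts}, numbered from $1$. Each part has length at least $M/s_i$.

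When a pile retires at the end of epoch $i$, split its empty cells into consecutive \emph{blocks} of $b$ cells, the last possibly shorter. Assign these blocks, in order, to consecutive $i$-zones contained in the pile's reserve. The blocks are \emph{live} during the time interval
\[
T_i:=(N-s_{i+1},\,N-\eps s_i].
\]
Number the cells of a block from $1$. If its empty cells are $l,\dots,r$, then a live block \emph{accepts} a sample from part $l$ of its zone into cell $l$, and a sample from part $r+1$ into cell $r$. So an unfinished live block always accepts from two distinct parts.

\medskip\noindent\emph{The buffer.}
For $0\le i\le i_*$, the \emph{bins of level $i$} are the dyadic intervals of length $\beta_i$. At time $0$, directly after the first main segment, allocate $H$ rows for each level. Each row has one cell for each bin of that level, in increasing order.

At the start of epoch $i$, allocate for each bin of level $i$ as many new cells as it has filled cells. Arrange the new cells in at most $H$ rows, each having at most one cell per bin, in increasing order. Every bin of level $i$ now has exactly $H$ empty cells, which we call \emph{due}.

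\medskip\noindent\emph{The procedure.}
A sample $x$ is handled by the first of the following steps that places or discards it.
\begin{enumerate}
\item If a live block accepts $x$, place it there.
\item In epoch $i\le i_*$, if the bin of level $i$ containing $x$ has an empty due cell, place $x$ there.
\item In epoch $i<i_*$, if $x$ is not a repeat, offer it to the team working in its column.
\item In epoch $i<i_*$, place $x$ in an empty buffer cell whose bin contains $x$, using the lowest level greater than $i$ at which there is one.
\item Discard $x$.
\end{enumerate}

\begin{lemma}\label{lem:admissible}
The procedure is well defined and allocates $O(N)$ cells. At time $N$, every empty allocated cell can be given a \emph{window}, an interval of length at least $1/N$, with the following property. However the empty cells are filled from their windows, each buffer row is increasing, and the first $k$ piles of a main segment contain at most $\lceil kW\omega\rceil$ runs. In particular, a main segment contains at most $DW$ runs.
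\end{lemma}

\begin{proof}
We first check that a reserve contains enough zones. A pile retiring after epoch $i$ has at most $\sum_{i\le i'<i_1}q_{i'}\le\omega s_i/D$ empty cells. Its reserve contains at least $(W-E)\omega p_i-2$ of the $i$-zones. Since $\omega p_i\to\infty$ and $W-E\ge bW/(b+1)$, the number of cells that these zones can serve is at least
\[
(1-o(1))\Bigl(\frac b{b+1}\Bigr)^2\frac{W\omega s_i}M\ge(1-o(1))\frac{1+3\eps}{(1+\eps)^2}\cdot\frac{\omega s_i}D>\frac{\omega s_i}D.
\]
The main segments have at most $\sum_i\eps s_i\le N$ cells, and the buffer has at most $2H\sum_i\beta_i^{-1}=o(N)$.

Every empty allocated cell at time $N$ belongs to the buffer or to a block. The window of a buffer cell is its bin. The window of cell $l$ of a block is part $l$ of its zone.

After filling, lift each entry of pile $u$ to its representative in $[uW\omega,(u+1)W\omega)$. The entries that a pile receives from offers in one epoch lie on one diagonal, so they increase. Successive epochs use successive columns. The blocks follow in successive zones of the reserve, and within a block the entries lie in increasing parts. Thus the lifts increase along the whole main segment. A descent requires the integer part of the lift to increase, and the lifts in the first $k$ piles lie in $[0,kW\omega)$.
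\end{proof}

We will use the following consequence of negative association \cite{JP}. Fix a finite partition of $[0,1)$ into intervals $I$, and consider the indicators $\mathbf 1\{X_t\in I\}$ for $t\le N$. If $f_1,\dots,f_k\ge0$ depend on disjoint sets of these indicators, and are all nondecreasing or all nonincreasing, then
\begin{equation}\label{eq:NA}
\E\prod_lf_l\le\prod_l\E f_l.
\end{equation}

The number $Y$ of samples in a box is binomial with mean $\nu=O(\Delta^{-5})$, by \eqref{eq:sizes}. As $\P(Y=k)\le\nu^k/k!$, we have $\E e^{2(Y-1)_+}\le1+O(\nu^2)$. Hence, if $I$ is a union of subcolumns, \eqref{eq:NA} gives
\begin{equation}\label{eq:repeats}
\E\exp\bigl(2\,\#\{\text{repeats in $I$ during epoch $i$}\}\bigr)\le\exp\bigl(O(\Delta^{-5})s_i|I|\bigr).
\end{equation}

Let $\mc G$ be the event that both of the following hold.
\begin{itemize}
\item In each epoch $i\le i_*$, each bin of level $i$ receives at least $\eps s_i\beta_i/2$ early samples.
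\item In each epoch $i<i_*$, the number of samples in each column is within $\Delta^{-9/2}\mu_i$ of $\mu_i$. At least $\Delta^{-3}\mu_i/2$ of them are late, and at most $\Delta^{-9/2}\mu_i$ are repeats.
\end{itemize}
These are $O(N)$ conditions. By \eqref{eq:sizes}, \eqref{eq:repeats} and the Chernoff bound, each fails with probability $\exp(-\Omega(\La\Delta))$. Thus $\P(\mc G)\ge1-N^{-3}$. The next lemma is the main invariant. It shows that the different steps of the procedure interfere very little with each other.

\begin{lemma}\label{lem:invariant}
On $\mc G$, the following hold in every epoch $i\le i_*$.
\begin{enumerate}
\item[(a)] All due cells are filled at early times.
\item[(b)] No early sample is refused.
\item[(c)] At most $2g$ members of each team retire at the end of the epoch.
\end{enumerate}
\end{lemma}

\begin{proof}
A zone lies in the reserves of at most $W$ teams of its stage. So if (c) holds in epoch $f$, each $f$-zone serves at most $2gWb$ cells. For any interval $I$, the number of cells served by $f$-zones meeting $I$ is then at most
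\begin{equation}\label{eq:theft}
2gWb\,(p_f|I|+2)=o(\Delta^{-4})\,(s_f|I|+\La).
\end{equation}

We argue by induction on $i$. Blocks that are live during epoch $i$ come from epochs $f<i$ with $\eps s_f<s_i$, and there are $O(1)$ such epochs. Let $I$ be a bin of level $i$ or a column, so that $s_i|I|\ge\La$. By \eqref{eq:theft}, step (1) takes $o(\Delta^{-4})s_i|I|$ samples from $I$ during the epoch.

Hence in each bin of level $i$, the number of early samples reaching step (2) is $\Omega(\La\Delta)$, which exceeds $H$. This proves (a). Parts (b) and (c) are vacuous for $i=i_*$, so let $i<i_*$ and fix a column. By (a), step (2) takes exactly $H\omega/\beta_i$ samples from it, all of them early.

At least $D-2g(E-1)$ members of the team are idle at the start of the epoch. When a sample is refused, all but at most $2g$ of them have received $q_i$ samples. Since $gE/D=o(\Delta^{-4})$, \eqref{eq:quota} shows that a refusal is preceded by at least
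\[
(D-2gE)q_i=y_i-O(\Delta^{-4})\mu_i
\]
offers. But the number of early offers is at most
\[
\mu_i+\Delta^{-9/2}\mu_i-\tfrac12\Delta^{-3}\mu_i-H\omega/\beta_i=y_i-\Omega(\Delta^{-3})\mu_i.
\]
This proves (b).

The total number of offers is at least $y_i-2\Delta^{-9/2}\mu_i-o(\Delta^{-4})\mu_i$, which is at least $Dq_i$ by \eqref{eq:quota}. If some member stayed idle throughout, no offer would be refused. This is impossible, since the other members take at most $(D-1)q_i$ samples. So the only members that retire are those still attached to a diagonal, and (c) follows.
\end{proof}

The next lemma is where the term $\frac12\log s_{i_0}$ in $M$ is needed.

\begin{lemma}\label{lem:empty}
Let $V$ be the number of empty allocated cells at time $N$. Then $\E V=o(1)$, and $V\le2gWb^2i_*$ with probability at least $1-2N^{-3}$.
\end{lemma}

\begin{proof}
Fix $i<i_*$. The interval $T_i$ has length $(1-2\eps)s_i$. Cut it into $b^2$ equal \emph{rounds}. A part of an $i$-zone is \emph{poor} in a round if it receives at most $H$ samples in that round. A zone is \emph{bad} if it has two or more poor parts in each of at least $b^2-b$ rounds.

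Suppose that $\mc G$ holds. Blocks that are live during $T_i$ come from $O(1)$ epochs $f$, all with $s_f=\Theta(s_i)$. An $i$-zone has length $O(\La/s_i)$. So by \eqref{eq:theft}, step (1) takes at most $H$ samples from an $i$-zone during $T_i$.

Consider a block created after epoch $i$, and a round in which its zone has at most one poor part. If the block is unfinished, it gains an entry in this round. Otherwise it would accept from the same two parts throughout the round, one of these would receive more than $H$ samples, and step (1) would take all of them. A zone that is not bad has more than $b$ such rounds, so all of its blocks are completed. Together with Lemma~\ref{lem:invariant}(a), this shows that on $\mc G$, the number $V$ is at most $2gWb$ times the number of bad zones.

The number of samples in a given part and round is binomial, with mean at least $(1-2\eps-o(1))M/b^2$. Since $H=o(M)$, the Chernoff bound shows that the part is poor with probability at most $\exp(-(1-2\eps-o(1))M/b^2)$. By \eqref{eq:NA} and a union bound over $O(1)$ choices of parts and rounds, a given $i$-zone is bad with probability at most
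\[
O(1)\exp\bigl(-2(1-\eps)(1-2\eps-o(1))M\bigr)\le e^{-2(1-3\eps)M}\le s_i^{-1}N^{-6\eps}.
\]
There are at most $s_i$ such zones. So the expected number of bad $i$-zones is at most $N^{-6\eps}$. By \eqref{eq:NA} again, the probability that $b$ of them are bad is at most $N^{-6\eps b}=N^{-6}$. Both claims follow, since $i_*=O(\La)$, $\P(\mc G)\ge1-N^{-3}$, and $V=O(N)$ always.
\end{proof}

\begin{lemma}\label{lem:discards}
With probability at least $1-2N^{-3}$, the procedure discards at most $3w$ samples.
\end{lemma}

\begin{proof}
At most $w+1$ samples arrive after epoch $i_*-1$. It suffices to show that at most $w$ earlier samples are discarded.

Form a forest whose nodes are the pairs $v=(i,I)$, where $1\le i\le i_*$ and $I$ is a bin of level $i$. For $i<i_*$, the parent of $v$ is the node of level $i+1$ whose bin contains $I$. Each node has at most two children, and there are $1/\beta_{i_*}=o(w)$ roots.

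A sample of epoch $i-1$ that reaches step (4) starts at the node $(i,I)$ containing it and moves toward the root. Each node keeps the first $H$ samples that reach it. Let $Y_v$ be the number of late samples plus the number of repeats in $I$ during epoch $i-1$. On $\mc G$, at most $Y_v$ samples start at $v$, by Lemma~\ref{lem:invariant}(b).

Let $F$ be the set of nodes $v$ such that $v$ and all its ancestors keep $H$ samples. Any sample that passes a root, or is kept in $F$, started in $F$. So on $\mc G$ the number of samples discarded before epoch $i_*$ is at most $\sum_{v\in F}(Y_v-H)$.

The number of late samples counted by $Y_v$ is binomial with mean $O(\La\Delta^{-2})$. By \eqref{eq:repeats} and the Cauchy--Schwarz inequality,
\[
\E e^{Y_v}\le\exp(O(\La\Delta^{-2}))\le e^{H/2}.
\]
A binary tree has at most $4^k$ subtrees of size $k$ containing the root. Summing over all sets $F$ closed under taking parents, and using \eqref{eq:NA}, we obtain
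\[
\E\exp\Bigl(\max_F\sum_{v\in F}(Y_v-H)\Bigr)\le\Bigl(\sum_{k\ge0}4^ke^{-Hk/2}\Bigr)^{1/\beta_{i_*}}\le e^{w/2}.
\]
The maximum therefore exceeds $w$ with probability at most $e^{-w/2}\le N^{-3}$.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $N$ be large and $(\log N)^{3/2}\le w<N$, and put $\Phi=\Phi_{1-25\eps}(N,w)$. If the empty cells are filled from their windows, then the allocated cells always contain at most $(1+29\eps)\Phi$ runs. With probability at least $1-N^{-2}$, the procedure discards at most $3w$ samples and leaves at most $\eps\Phi$ allocated cells empty.
\end{proposition}

\begin{proof}
Let $a=(1-25\eps)\log\La$ and $J=\lceil\log(N/w)/a\rceil$, so that $J\La\le4\Phi$. Stage $j$, counted from $0$, has $\log s_{i_0}\le\La-ja$. Hence there are at most $J$ stages, and stage $j$ has $DW\le\frac12(\La-ja)+7\eps\La$. The buffer has at most $2H(i_*+1)=o(J\La)$ rows. By Lemma~\ref{lem:admissible}, the number of runs is at most
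\[
\frac J4\bigl(2\La-(J-1)a\bigr)+(7\eps+o(1))J\La\le\frac J4\log(Nw)+(7\eps+o(1))J\La\le(1+29\eps)\Phi.
\]
The last claim follows from Lemmas~\ref{lem:empty} and~\ref{lem:discards}, since $2gWb^2i_*=o(J\La)$.
\end{proof}

\section{Matching the bounds}\label{sec:match}

We say that the procedure \emph{succeeds} if the event in Proposition~\ref{prop:upper} occurs. Whenever we use the procedure, $\eps$ is the reciprocal of an integer that is at least $100$. We first record the trade-off in terms of the function \eqref{eq:Phi}.

\begin{proposition}\label{prop:tradeoff}
Fix $\eta\in(0,1/4)$. Let $n$ be large and $n^\eta\le w\le n/\sqrt{\log n}$.
\begin{enumerate}
\item[(a)] If $m\le(1-\eta)\Phi_{1+\eta}(n,w)$, then $v_{n,m}\ge n+w$.
\item[(b)] If $m\ge(1+\eta)\Phi_{1-\eta}(n,w)$, then $v_{n,m}\le n+w$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Suppose that a strategy has $\E\tau<n+w$. Since $\tau\ge n$, Markov's inequality shows that it finishes by time $N:=n+\lfloor2w\rfloor$ with probability at least $1/2$. Apply Proposition~\ref{prop:lower} with $\eps=\eta/4$ and
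\[
J=\left\lceil\frac{\log(n/w)}{(1+\eta)\log\log n}\right\rceil.
\]
We have $s_{J-1}/w\ge(n/w)^{(\eta-\eps)/(1+\eta)}\to\infty$, so \eqref{eq:J} holds. The threshold in that proposition equals
\[
(1-3\eps-o(1))\frac J4\log(s_0s_{J-1})\ge(1-\eta)\Phi_{1+\eta}(n,w)\ge m.
\]
So the strategy finishes by time $N$ with probability $O(n^{-2})$, a contradiction.

(b) Take $\eps\le\eta/40$. Run the procedure with $N=n+\lceil3w/4\rceil$ and with $w/4$ in place of $w$. Use its first $n$ cells as the array, and discard the samples it sends further right. Since $n/w\to\infty$, for large $n$ we have
\[
\Phi:=\Phi_{1-25\eps}(N,w/4)\le\Phi_{1-\eta}(n,w).
\]

If the procedure succeeds, it places at least $n$ samples, so all $n$ cells are allocated. At most $\eps\Phi$ of them are empty, and we fill these with the next samples. The result has at most $(1+30\eps)\Phi\le m$ runs.

If it fails, fill the empty allocated cells from their windows. Any unallocated cells form a suffix, which we fill as one more run using equal consecutive windows. Again there are at most $m$ runs. Each cell takes at most $N$ steps in expectation, so failure contributes at most $N^{-2}\cdot nN\le1$ to the expected time. In total, $v_{n,m}\le N+\eps\Phi+1\le n+w$.
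\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Let $T=\max\{n,\ n\log n/(2m)\}$. If $(1-3\eps)T\le n$, then $v_{n,m}\ge(1-3\eps)T$ trivially. Otherwise apply Proposition~\ref{prop:lower} with $J=1$ and $N=\lfloor(1-3\eps)T\rfloor$. Its threshold is at least $m$, so $v_{n,m}\ge(1-3\eps-o(1))T$.

For the upper bound, run the procedure with $N=\lceil(1+15\eps)T\rceil$ and $w=(\log N)^{3/2}$, and keep only its first $n$ cells. By \eqref{eq:quota}, the first main segment has $DK/\omega=(1-o(1))N\ge n$ cells. Also $K=O(\log^2N)$. Hence
\[
\lceil n/K\rceil W\omega=(1+o(1))\frac nN\,DW\le(1+o(1))\frac nN\Bigl(\frac12+7\eps\Bigr)\log n<m.
\]
By Lemma~\ref{lem:admissible}, filling the remaining cells from their windows gives at most $m$ runs. By Lemma~\ref{lem:empty}, this takes at most $N\,\E V=o(N)$ further steps in expectation. Now let $\eps\to0$.

(ii) Put $k=\lfloor2c\rfloor$. The case $k=0$ follows from (i), so assume $k\ge1$. Fix $\delta\in(0,1/2)$ and let $w=n(\log n)^{-\gamma}$, where $\gamma=k\pm\delta$. For small enough $\eta$,
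\[
\Phi_{1\pm\eta}(n,w)=\bigl(\tfrac12+o(1)\bigr)\lceil\gamma\rceil\log n.
\]
Since $k/2<c<(k+1)/2$, Proposition~\ref{prop:tradeoff} gives
\[
n(\log n)^{-k-\delta}\le v_{n,m}-n\le n(\log n)^{-k+\delta}
\]
for large $n$.

(iii) Put $x=\min\{4m\log\log n,\log^2n\}$ and fix $\eta\in(0,1/4)$. Define $w\ge1$ by $\log^2n-\log^2w=(1-3\eta)x$. Then $w\ge n^\eta$. Also $\log(n/w)/\log\log n\to\infty$, because $m/\log n\to\infty$. So the ceiling in \eqref{eq:Phi} is negligible, and
\[
(1+\eta)\Phi_{1-\eta}(n,w)=(1+o(1))\frac{(1+\eta)(1-3\eta)}{1-\eta}\cdot\frac x{4\log\log n}\le m.
\]
Proposition~\ref{prop:tradeoff}(b) gives $\log^2n-\log^2w_{n,m}\ge(1-3\eta)x$.

In the other direction, we claim that $\log^2n-\log^2w_{n,m}\le(1+3\eta)x/(1-\eta^2)$. This is trivial if $(1+3\eta)x\ge(1-\eta^2)\log^2n$. Otherwise $x=4m\log\log n$, and we may define $w\ge n^\eta$ by $\log^2n-\log^2w=(1+3\eta)x$. Again $\log(n/w)/\log\log n\to\infty$, and
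\[
(1-\eta)\Phi_{1+\eta}(n,w)\ge\frac{(1-\eta)(1+3\eta)}{1+\eta}\,m\ge m.
\]
The claim follows from Proposition~\ref{prop:tradeoff}(a). Now let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nodiscard}]
Write $\rho=\log^2n/\log\log n$. For the lower bound, apply Proposition~\ref{prop:lower} with $N=n$ and the largest $J$ for which $s_{J-1}\ge n^\eps$. Then $J\ge\frac{1-\eps}{1+\eps}\log n/\log\log n$. With probability $1-O(n^{-2})$, the number of runs therefore exceeds
\[
(1-3\eps)\frac J4\log(s_0s_{J-1})\ge(1-5\eps)\frac\rho4.
\]

For the upper bound, let $Z=\lceil\eps\rho\rceil$, and run the procedure with $N=n-Z$ and $w=(\log N)^{3/2}$. Here
\[
\Phi=\frac{(1+o(1))\rho}{4(1-25\eps)},
\]
so $\eps\Phi\le Z$. Whenever the procedure discards a sample, put it in the rightmost empty cell of the $n$-cell array. Use the last $Z$ samples to fill whatever remains. If the procedure ever asks for a cell that is occupied or lies beyond the array, place that sample and all later ones arbitrarily.

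Suppose that the procedure succeeds, with $U$ discards and $V$ empty cells. It then allocates $N-U+V\le n-U$ cells, so it never asks for one of the last $U$ cells or for a cell beyond the array. The entries it places form at most $(1+29\eps)\Phi$ runs, and each other entry adds at most one. With probability at least $1-N^{-2}$, the final number of runs is thus at most
\[
(1+29\eps)\Phi+3w+Z=\left(\frac{1+29\eps}{4(1-25\eps)}+\eps+o(1)\right)\rho.
\]
It is always at most $n$, so failure contributes $o(1)$ to the expectation. Letting $\eps\to0$ completes the proof.
\end{proof}

\end{document}
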